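\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\cL{\mathcal{L}}
\def\d{\partial}

\title{A characterization of satellite L-space knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give necessary and sufficient conditions for a satellite knot to be an L-space knot, answering a question of Hom. We also show that the pattern of a satellite L-space knot is a strongly quasipositive braid, so that only finitely many patterns occur in each genus.
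\end{abstract}

\maketitle

\section{Introduction}

A rational homology sphere $Y$ is an \emph{L-space} if $\dim \widehat{HF}(Y;\F_2)=|H_1(Y;\Z)|$. We call a knot in $S^3$ an \emph{L-space knot} if some positive surgery on it is an L-space, and a \emph{negative L-space knot} if some negative surgery is. The unknot $U$ is both. A link is an \emph{L-space link} if all of its sufficiently large integer surgeries are L-spaces \cite{GN16}.

Let $P\subset D^2\times S^1$ be a pattern with winding number $w$, and let $P_n$ be the result of adding $n$ right-handed full twists to it. We write $P(K)$ for the satellite with companion $K$, and $P(K,n)=P_n(K)$. The standard embedding of the solid torus gives a link $P\cup J\subset S^3$, where $J=\d D^2\times\{\mathrm{pt}\}$. L-space knots are fibered \cite{Ni}, and fibered satellites have nonzero winding number \cite{HMS}. We therefore assume throughout that $w\geq 1$. The companion $K$ is always nontrivial, and $g$ denotes its genus.

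The L-space knots of the form $P(K)$ have been determined for several classes of patterns: cables \cite{Hedden,Hom11}, Berge--Gabai knots \cite{HLV}, 1-bridge braids \cite[Theorem 6.5]{CH}, and patterns for which $P\cup J$ is a two-bridge link \cite[Theorem 1.12]{SZ}. For general patterns, Hom \cite[Theorem 1.1]{Hom16} proved that $P(K)$ is an L-space knot under four hypotheses:
\begin{itemize}
\item $K$ is an L-space knot;
\item $w\ge 2$ and $P$ meets some meridional disk exactly $w$ times;
\item $P(U,-2g)$ is an L-space knot;
\item $P(U,-n)$ is a negative L-space knot for every large $n$.
\end{itemize}
These hypotheses are not necessary, and she asked for conditions that are both necessary and sufficient \cite[Question 1.7]{Hom16}. In the other direction, the gluing theorem of Hanselman, Rasmussen and Watson \cite{HRW}, combined with \cite[Proposition 3.3]{Hom16}, shows that if $P(K)$ is an L-space knot, then so are $K$ and $P(U,n)$ for $n\geq 1-2g$, and the fourth hypothesis holds. Baker and Motegi \cite[Section 7]{BM} deduced that $P$ is a braid. These necessary conditions are not sufficient; see Example \ref{ex:iterated}.

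Our main result closes the gap. For a knot $C$, let $a_2(C)$ be the coefficient of $z^2$ in its Conway polynomial. Normalize $\Delta_C(x)$ to be a polynomial with $\Delta_C(0)\neq0$ and $\Delta_C(1)=1$, and define integers $c_i=c_i(C)$ by
\[
\sum_{i\in\Z} c_i x^i=\frac{1-x^w}{(1-x)^2}\,\Delta_C(x).
\]
Thus $c_i=0$ for $i<0$, and $c_i=w$ for large $i$.

\begin{theorem}\label{thm:main}
Let $n=2g-1$. The following are equivalent.
\begin{enumerate}
\item[(A)] $P(K)$ is an L-space knot.
\item[(B)] $K$ is an L-space knot, $P_{-n}\cup J$ is an L-space link, and $P(U,-b)$ is a negative L-space knot for at least one integer $b\geq 2g$.
\item[(C)] $K$, $P(U)$ and $P(U,-n)$ are L-space knots, and the integers $c_i=c_i(P(U,-n))$ satisfy
\begin{gather}
c_i\leq c_{i+w}\quad\text{for all } i, \label{eq:mono}\\
a_2(P(U))-a_2(P(U,-n))=\frac n2\sum_i c_i(w-c_i)+\frac{n^2w^2(w^2-1)}{24}. \label{eq:casson}
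\end{gather}
\end{enumerate}
\end{theorem}

Condition (C) involves only three knots in $S^3$ and the Alexander polynomials of two of them. Along the way we obtain the following direct strengthening of Hom's theorem. It needs no meridional disk, and one negative L-space knot replaces infinitely many.

\begin{theorem}\label{thm:two}
Suppose that $K$ is an L-space knot, and that there are integers $b>a\geq 2g$ such that $P(U,-a)$ is an L-space knot and $P(U,-b)$ is a negative L-space knot. Then $P(K)$ is an L-space knot.
\end{theorem}

The next two examples show that neither \eqref{eq:mono} nor \eqref{eq:casson} can be omitted. In both, $K=T_{2,3}$, so $n=1$.

\begin{example}\label{ex:iterated}
For $k\in\{1,3\}$, let $Q^k$ be the iterated cable pattern with $Q^k(C,m)=(C_{2,k+2m})_{2,3+8m}$ for every knot $C$. It has $w=4$. Recall that for nontrivial $C$, the cable $C_{p,q}$ is an L-space knot if and only if $C$ is one and $q>p(2g(C)-1)$ \cite{Hedden,Hom11}. Hence, for both values of $k$, the knot $Q^k(U,m)$ is an L-space knot exactly when $m\geq0$, and a negative L-space knot exactly when $m<0$. However, $Q^1(K,1)$ is an L-space knot and $Q^3(K,1)$ is not. So no criterion can depend only on $w$ and on which of the knots $P(U,m)$ are L-space knots or negative L-space knots.

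For $P=(Q^1)_1$, both sides of \eqref{eq:casson} equal $18$. For $P=(Q^3)_1$, we have $(c_0,c_1,\dots)=(1,1,1,2,2,2,3,3,3,4,\dots)$. Here \eqref{eq:mono} holds, but the two sides of \eqref{eq:casson} are $22$ and $25$.
\end{example}

\begin{example}
Let $P_{-1}$ be the closure of the $3$-braid $\sigma_1^7\sigma_2$. Then $P(U,-1)=T_{2,7}$ and $P(U)$ is the $(-2,3,9)$ pretzel knot. In fact, $P(U,m)$ is an L-space knot for every $m\geq-1$ \cite{Vafaee}. We have $(c_0,c_1,\dots)=(1,1,2,1,2,1,2,2,3,\dots)$, and both sides of \eqref{eq:casson} equal $11$. But $c_2>c_5$, so $P(K)$ is not an L-space knot.
\end{example}

Hom also asked whether her hypotheses force $P$ to be a braid, a strongly quasipositive braid, or a positive braid \cite[Question 1.8]{Hom16}. The first part is answered by \cite{BM}, and we answer the second. Recall that a braid is \emph{strongly quasipositive} if it is a product of the band generators $a_{ij}$ of \cite{BKL}. Let $\delta=\sigma_1\cdots\sigma_{w-1}$, so that $\delta^w$ is the full twist.

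\begin{theorem}\label{thm:sqp}
If $P(K)$ is an L-space knot and $w\geq2$, then $P$ is the closure in $D^2\times S^1$ of $\delta^{(2g-1)w+1}\beta'$ for some strongly quasipositive $w$-braid $\beta'$.
\end{theorem}

The exponent is optimal, as the cable $K_{w,(2g-1)w+1}$ shows. Equivalently, $P_{1-2g}$ is the closure of a staircase braid $\delta\beta'$; see \cite{Banfield} for this class of braids.

\begin{corollary}\label{cor:finite}
If $P(K)$ is an L-space knot and $w\ge2$, then $2g(P(K))\geq(2g-1)w^2+w$, with equality only for the cable $K_{w,(2g-1)w+1}$. Only finitely many patterns occur among the satellite L-space knots of a given genus.
\end{corollary}

We do not settle whether $P$ must be a positive braid. Section \ref{sec:fr} discusses this question and classifies the case $w=3$.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:two}}

Let $M$ be a rational homology solid torus. We write $\cL(M)$ for the set of slopes whose fillings are L-spaces, and $\cL^\circ(M)$ for its interior in the circle of slopes $\Q\cup\{\infty\}$. The rational longitude never lies in $\cL(M)$.

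\begin{theorem}[{\cite{HRRW}, \cite[Theorem 1.14]{HRW}}]\label{thm:glue}
Let $Y=M_1\cup M_2$ be a union of rational homology solid tori along their boundaries. If every slope lies in $\cL^\circ(M_1)$ or $\cL^\circ(M_2)$, then $Y$ is an L-space. The converse holds when $M_1$ and $M_2$ are both boundary incompressible.
\end{theorem}

\begin{theorem}[{\cite[Propositions 1.3, 1.4 and Theorem 1.6]{RR}}]\label{thm:RR}
Suppose that $|\cL(M)|>1$.
\begin{enumerate}
\item $\cL(M)$ is either a closed interval or the complement of the rational longitude.
\item Suppose also that $H_1(M)=\Z$, and let $\iota\colon H_1(\d M)\to\Z$ be induced by inclusion. Then the Turaev torsion $\Delta_M(T)/(1-T)$, expanded in increasing powers of $T$, equals $\sum_{k\in S}T^k$ for some $S\subset\Z$. Call a slope \emph{marked} if $\iota$ sends some multiple of it to $u-v$, where $u\notin S$, $v\in S$ and $u>v$. Then $\cL^\circ(M)$ contains no marked slope, and if $\cL(M)$ is a closed interval, its endpoints are marked.
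\end{enumerate}
\end{theorem}

By (1), if two slopes lie in $\cL(M)$, then so does the arc between them that avoids the rational longitude. In (2), a slope $\alpha$ with $\iota(\alpha)>0$ is unmarked if and only if $S+\iota(\alpha)\subset S$.

Let $M_K$ be the exterior of $K$. If $K$ is an L-space knot, then $\cL(M_K)=[2g-1,\infty]$ \cite[Proposition 9.6]{OSrational}. In particular, for any L-space knot $C$, trivial or not, every surgery with coefficient greater than $2g(C)$ is an L-space. Such a knot also has $\tau(C)=g(C)$ \cite{OSlens}.

We use the setup of \cite{Hom16}. Orient $L=P\cup J$ so that its linking number is $w$. For $r\in\Q$, let $M_r$ be the exterior of $J$ in $S^3_r(P)$. We give the curve $p\lambda_J+q\mu_J\subset\d M_r$ the slope $t=p/q$, which is the \emph{reciprocal} of the surgery coefficient on $J$. With this convention:
\begin{itemize}
\item $S^3_r(P(K))=M_r\cup M_K$, and the gluing preserves slopes;
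\item the rational longitude of $M_r$ is $r/w^2$;
\item $M_r(t)=S^3_{r-tw^2}(P(U,-t))$ for $t\in\Z$;
\item replacing $P$ by $P_n$ replaces $(r,t)$ by $(r+nw^2,t+n)$.
\end{itemize}
Call $P$ \emph{admissible} if $[-\infty,0]\subset\cL^\circ(M_r)$ for all sufficiently large integers $r$ coprime to $w$. Here and below $-\infty=\infty$.

\begin{lemma}\label{lem:reduce}
$P(K)$ is an L-space knot if and only if $K$ is an L-space knot and $P_{1-2g}$ is admissible.
\end{lemma}

\begin{proof}
The pattern $P_{1-2g}$ is admissible exactly when $[-\infty,2g-1]\subset\cL^\circ(M_r)$ for all large $r$ coprime to $w$. If this holds and $K$ is an L-space knot, then $S^3_r(P(K))$ is an L-space by Theorem \ref{thm:glue}.

Conversely, let $P(K)$ be an L-space knot, and take any $r>(2g-1)w^2$ large enough that $S^3_r(P(K))$ is an L-space. Suppose first that $M_r$ is boundary incompressible. The positive slope $r/w^2$ is not in $\cL(M_r)$, so by Theorem \ref{thm:glue} it is in $\cL(M_K)$. Hence $K$ is an L-space knot and $\cL^\circ(M_K)=(2g-1,\infty)$. The same theorem now gives $[-\infty,2g-1]\subset\cL^\circ(M_r)$.

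Otherwise $M_r=(D^2\times S^1)\#Y$, and $S^3_r(P(K))=S^3_{r/w^2}(K)\#Y$. Both summands are L-spaces. So $K$ is an L-space knot, and $\cL(M_r)$ consists of all slopes except $r/w^2$, which is greater than $2g-1$.
\end{proof}

The next lemma follows the plan of \cite[Lemma 2.4]{Hom16}; similar interval arguments appear in \cite{BM,BT}. The difference is that we control genera using $\tau$ instead of a meridional disk.

\begin{lemma}\label{lem:twist}
Suppose that $a<b$, that $P(U,-a)$ is an L-space knot, and that $P(U,-b)$ is a negative L-space knot. Then for each $r$, all sufficiently large integers lie in $\cL(M_r)$. Moreover, $P_n$ is admissible for every $n>-a$.
\end{lemma}

\begin{proof}
The knot $P(U,m+1)$ is obtained from $P(U,m)$ by $-1$-surgery on an unknot with linking number $w$. Hence $P(U,m+1)\#-P(U,m)$ bounds a disk in punctured $\overline{\mathbb{CP}}^2$ representing $w$ times a generator. For a surface $\Sigma$ in this manifold, \cite[Theorem 1.1]{OStau} states that $2\tau(\d\Sigma)+|[\Sigma]|+[\Sigma]\cdot[\Sigma]\leq2g(\Sigma)$. Therefore
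\begin{equation}\label{eq:tau}
2\tau(P(U,m+1))-2\tau(P(U,m))\leq w(w-1)\quad\text{for all } m.
\end{equation}

Write $g_t=g(P(U,-t))$. By \eqref{eq:tau}, we have $2g_a+2g_b\leq(b-a)w(w-1)$. Put $r_0=aw^2+2g_a+\frac12$. Then
\[
r_0-aw^2>2g_a,\qquad bw^2-r_0\geq2g_b+(b-a)w-\tfrac12>2g_b.
\]
So $a,b\in\cL(M_{r_0})$ and $a<r_0/w^2<b$. It follows that $[b,\infty]\subset\cL(M_{r_0})$. In particular, $P(U,-B)$ is a negative L-space knot for every integer $B\geq b$.

Applying \eqref{eq:tau} again gives $2g_B\leq2g_b+(B-b)w(w-1)$. For fixed $r$ and large $B$, we thus have $Bw^2-r>2g_B$, and so $B\in\cL(M_r)$.

Finally, if $r\geq r_0$, then $a\in\cL(M_r)$ and $a<r/w^2$. Taking $B$ large, we obtain $[-\infty,a]\cup[B,\infty]\subset\cL(M_r)$. The interior of this set contains $[-\infty,-n]$ whenever $n>-a$.
\end{proof}

\begin{lemma}\label{lem:link}
$P$ is admissible if and only if $P\cup J$ is an L-space link and $P(U,-b)$ is a negative L-space knot for some $b\geq1$.
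\end{lemma}

\begin{proof}
Let $P$ be admissible, and fix $r>w^2$ with $0,\infty\in\cL^\circ(M_r)$. Then $\cL(M_r)$ contains an integer $b>r/w^2$, so $P(U,-b)$ is a negative L-space knot. It also contains $1/s$ for all large integers $s$. For such $s$, consider the exterior of $P$ in the lens space $S^3_s(J)$. Its fillings along $r$ and $\infty$ are L-spaces, and its rational longitude is $w^2/s<r$. Hence $S^3_{r',s}(P\cup J)$ is an L-space for all $r'\geq r$.

Conversely, assume the two conditions and let $r$ be large. Then $1/s\in\cL(M_r)$ for all large $s$. Theorem \ref{thm:RR}(1) gives $0\in\cL(M_r)$, so $P(U)$ is an L-space knot. By Lemma \ref{lem:twist} with $a=0$, we can find $1/s<r/w^2<B$ with $1/s,B\in\cL(M_r)$. Then $[-\infty,1/s]\cup[B,\infty]\subset\cL(M_r)$, so $P$ is admissible.
\end{proof}

We now turn to Alexander polynomials. Santoro and Zhou \cite{SZ} applied Theorem \ref{thm:RR}(2) to the manifolds $M_r$ for two-bridge links. For large $r$, this can be done for an arbitrary pattern.

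Let $x$ and $y$ be the variables corresponding to $\mu_P$ and $\mu_J$, and put $\Phi(x)=1+x+\dots+x^{w-1}$. By the Torres formula, we may normalize $\Delta_L$ so that
\[
\Delta_L(1,y)=\Phi(y),\qquad\Delta_L(x,1)=\Phi(x)\Delta_{P(U)}(x).
\]
The same formula, applied to $P_n\cup J$, gives
\begin{equation}\label{eq:torres}
\Delta_L(x,x^{nw})\doteq\Phi(x)\Delta_{P(U,n)}(x).
\end{equation}
Let $[\,\cdot\,]$ be $1$ if the enclosed statement is true and $0$ otherwise. Expanding in increasing powers of $x$, define integers $\theta_{ij}$ by
\[
\frac{\Delta_L(x,y)}{1-x}=\sum_{i,j\in\Z}\bigl(\theta_{ij}-[j<0]\bigr)x^iy^j.
\]
There is an $R\geq w$ such that $\theta_{ij}=[j<0]$ when $i<-R$ or $|j|>R$, and $\theta_{ij}=[j<w]$ when $i>R$. From now on $c_i=c_i(P(U))$. Setting $y=1$ shows that $c_i=\sum_j(\theta_{ij}-[j<0])$. We say that $P$ is \emph{sorted} if $\theta_{ij}=[j<c_i]$ for all $i$ and $j$.

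\begin{lemma}\label{lem:torsion}
Let $r>2R+2w$ be an integer coprime to $w$, and suppose that $|\cL(M_r)|>1$. Then $\theta_{ij}\in\{0,1\}$ for all $i,j$, and the following are equivalent:
\begin{enumerate}
\item the slopes $0$ and $\infty$ are unmarked;
\item every slope in $[-\infty,0]$ is unmarked;
\item $P$ is sorted and $c_i\leq c_{i+w}$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $H_1(M_r)=\Z$, with $\mu_P\mapsto w$ and $\mu_J\mapsto-r$. Thus $\iota(p\lambda_J-q\mu_J)=pw^2+qr$. Condition (1) says that $S+r\subset S$ and $S+w^2\subset S$. In that case $S+pw^2+qr\subset S$ for all $p,q\geq0$. So (1) and (2) are equivalent.

The core of the surgery on $P$ is homologous to $\pm\mu_P$. By the Dehn filling formula for torsion \cite[Chapter VII]{Turaev}, the torsion of $M_r$ is $\Delta_L(T^w,T^{-r})/(1-T^w)$. The coefficient of $T^{wi-rj}$ in this series is
\[
\sum_{k\in\Z}\bigl(\theta_{i+kr,\,j+kw}-[j+kw<0]\bigr).
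\]
Suppose that $|i|\leq r/2+w$, so that $|i|<r-R$. The terms with $k<0$ vanish, and those with $k>0$ sum to $\sum_{k>0}[0\leq j+kw<w]=[j<0]$. The coefficient is therefore $\theta_{ij}$. By Theorem \ref{thm:RR}(2), $\theta_{ij}\in\{0,1\}$ in this range, and the same is clear outside it.

Every integer has the form $wi-rj$ with $|i|\leq r/2$. Hence
\[
S+r\subset S\iff\theta_{ij}\leq\theta_{i,j-1},\qquad S+w^2\subset S\iff\theta_{ij}\leq\theta_{i+w,j},
\]
where the inequalities range over all $j$ and all $|i|\leq r/2$. For $|i|>r/2$ they hold automatically, since $r/2>R+w$. The first family of inequalities says that $P$ is sorted. Given this, the second says that $c_i\leq c_{i+w}$.
\end{proof}

\begin{lemma}\label{lem:casson}
Suppose that $\theta_{ij}\in\{0,1\}$ for all $i,j$, and let $n\geq1$. Then
\begin{equation}\label{eq:ineq}
a_2(P(U,n))-a_2(P(U))\leq\frac n2\sum_ic_i(w-c_i)+\frac{n^2w^2(w^2-1)}{24},
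\end{equation}
with equality if and only if $P$ is sorted.
\end{lemma}

\begin{proof}
For a Laurent polynomial $f$ with $f(1)\neq0$, let $V(f)$ be the second derivative of $\log|f(e^u)|$ at $u=0$. This is the variance of the exponents of $f$, weighted by the coefficients of $f/f(1)$. It is additive under products and vanishes on units. We have $V(\Delta_C)=2a_2(C)$ and $V(\Phi)=(w^2-1)/12$.

Write $\Delta_L=\sum d_{ij}x^iy^j$. Then $\sum d_{ij}=w$, and $j$ has mean $(w-1)/2$ and variance $V(\Phi)$. Expanding the variance of $i+nwj$ and using \eqref{eq:torres}, we get
\[
2a_2(P(U,n))-2a_2(P(U))=2n\sum_{i,j}d_{ij}\,i\Bigl(j-\frac{w-1}2\Bigr)+\frac{n^2w^2(w^2-1)}{12}.
\]
Put $E_i=\sum_j\bigl(j-\frac{w-1}2\bigr)(\theta_{ij}-[j<0])$, which vanishes for $|i|>R$. Since $d_{ij}=\theta_{ij}-\theta_{i-1,j}$, the double sum above equals $\sum_ii(E_i-E_{i-1})=-\sum_iE_i$.

Now $\sum_j(\theta_{ij}-[j<c_i])=0$, and $\sum_j\bigl(j-\frac{w-1}2\bigr)([j<c_i]-[j<0])=-\frac12c_i(w-c_i)$. Therefore
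\[
E_i+\tfrac12c_i(w-c_i)=\sum_j\bigl(j-c_i+\tfrac12\bigr)\bigl(\theta_{ij}-[j<c_i]\bigr).
\]
Each term on the right is nonnegative, and is zero exactly when $\theta_{ij}=[j<c_i]$. Summing over $i$ proves the lemma.
\end{proof}

\begin{proposition}\label{prop:finite}
Let $n\geq1$. Then $P$ is admissible if and only if $P(U)$ and $P(U,n)$ are L-space knots, $c_i\leq c_{i+w}$ for all $i$, and equality holds in \eqref{eq:ineq}. An admissible pattern is sorted.
\end{proposition}

\begin{proof}
Let $r$ be large and coprime to $w$. If $P$ is admissible, then $0,-n\in\cL(M_r)$, so $P(U)$ and $P(U,n)$ are L-space knots. The slopes $0$ and $\infty$ lie in $\cL^\circ(M_r)$, so they are unmarked. Lemmas \ref{lem:torsion} and \ref{lem:casson} give the remaining assertions.

Conversely, if $P(U)$ and $P(U,n)$ are L-space knots, then $0,-n\in\cL(M_r)$. So Lemma \ref{lem:torsion} applies, and $\theta_{ij}\in\{0,1\}$. Equality in \eqref{eq:ineq} implies that $P$ is sorted. Since $c_i\le c_{i+w}$, no slope in $[-\infty,0]$ is marked. By Theorem \ref{thm:RR}, the set $\cL(M_r)$ is either the complement of the positive slope $r/w^2$, or a closed interval that contains $0$ and has no endpoint in $[-\infty,0]$. In both cases $[-\infty,0]\subset\cL^\circ(M_r)$.
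\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:reduce}, condition (A) holds if and only if $K$ is an L-space knot and $P_{1-2g}$ is admissible. Applying Lemma \ref{lem:link} to $P_{1-2g}$ shows that this is equivalent to (B). Applying Proposition \ref{prop:finite} to $P_{1-2g}$, with $n=2g-1$, shows that it is equivalent to (C).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Since $1-2g>-a$, the pattern $P_{1-2g}$ is admissible by Lemma \ref{lem:twist}. Now apply Lemma \ref{lem:reduce}.
\end{proof}

\section{Proof of Theorem \ref{thm:sqp}}\label{sec:sqp}

In the three lemmas of this section, $P$ is an admissible pattern with $w\geq2$. By Lemma \ref{lem:reduce}, $P(T_{2,3},1)$ is an L-space knot. Hence $P$ is the closure of a $w$-braid $\beta$ \cite[Section 7]{BM}. Let $\gamma$ be the genus of $P(U)$, and set $e=2\gamma+w-1$.

\begin{lemma}\label{lem:newton}
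The exponent sum of $\beta$ is $e$. The polynomial $\Delta_L$ contains the monomials $1$ and $x^ey^{w-1}$, and each of its monomials $x^iy^j$ satisfies $0\leq i\leq e$, $0\leq j<w$ and $i-j\leq2\gamma$.
\end{lemma}

\begin{proof}
Since $P(U)$ is an L-space knot, $\Delta_{P(U)}/(1-x)=\sum u_ix^i$ with $u_i\in\{0,1\}$ \cite{OSlens}. Moreover $u_0=1$, $u_{2\gamma-1}=0$, and $u_i=1$ for $i\geq2\gamma$. We have $c_i=u_i+\dots+u_{i-w+1}$. So $0\leq c_i\leq w$ and $|c_i-c_{i-1}|\leq1$. Also $c_0=1$, $c_{e-1}=w-1$, and $c_i=w$ for $i\geq e$. As $P$ is sorted,
\[
\Delta_L=\sum_{i,j}\bigl([j<c_i]-[j<c_{i-1}]\bigr)x^iy^j.
\]
This contains $1$ and $x^ey^{w-1}$. Each monomial $x^iy^j$ that appears has $0\leq i\leq e$, $0\le j<w$, and
\[
j=\min(c_{i-1},c_i)\geq w-(e-i+1)=i-2\gamma.
\]

By \cite{Morton}, $\Delta_L\doteq\det(I-y\rho_\beta(x))$, where $\rho$ is the reduced Burau representation. In our conventions the full twist acts by $x^w$, as in \eqref{eq:torres}, and $\det\rho_{\sigma_i}=-x$. Comparing the coefficients of $y^0$ and $y^{w-1}$ shows that $\beta$ has exponent sum $e$.
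\end{proof}

Let $X$ be the exterior of $L$, and define $h\in H^1(X;\Z)$ by $h(\mu_P)=1$ and $h(\mu_J)=-1$. We bound the Thurston norm $\|h\|$ using the $H$-function, in the spirit of \cite{BLiu}.

\begin{lemma}\label{lem:norm}
$\|h\|\leq2\gamma$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:link}, $L$ is an L-space link. We use the following standard facts \cite{GN15,YLiu,BG}. For $s=(s_1,s_2)\in(\Z+\frac w2)^2$, the filtered subcomplex $A^-(s)$ of the link Floer complex has homology $\F_2[U]$, with top degree $-2H(s)$. Let $\epsilon_1,\epsilon_2$ be the standard basis vectors, and put $D(s)=H(s-\epsilon_1)-H(s)$.
\begin{itemize}
\item The inclusion $A^-(s-\epsilon_1)\subset A^-(s)$ is a quasi-isomorphism if $D(s)=0$.
\item $HFL^-(L,s)$ is the homology of $A^-(s)/(A^-(s-\epsilon_1)+A^-(s-\epsilon_2))$. Its Euler characteristic is $D(s)-D(s-\epsilon_2)$. Up to sign, this is the coefficient of $x^{s_1}y^{s_2}$ in $(xy)^{1/2}$ times the symmetrized Alexander polynomial.
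\item $H(-s)=H(s)+s_1+s_2$, and $H(s)=H_0(s_1-\frac w2)$ for $s_2\gg0$. Here $H_0$ is the $H$-function of $P(U)$. It satisfies $H_0(-k)=H_0(k)+k$, and $H_0(k)=0$ for $k\geq\gamma$.
\end{itemize}

The monomial $x^iy^j$ of $\Delta_L$ corresponds to $s=(i-\frac{e-1}2,\,j-\frac{w-2}2)$, for which $s_1-s_2=i-j-\gamma$. By Lemma \ref{lem:newton}, we therefore have $D(s)=D(s-\epsilon_2)$ whenever $s_1-s_2>\gamma$. For $s_2\ll0$, the third fact gives
\[
D(s)=H_0(s_1+\tfrac w2-1)-H_0(s_1+\tfrac w2),
\]
which vanishes if $s_1+\frac w2>\gamma$. Hence $D(s)=D(s-\epsilon_2)=0$, and so
\begin{equation}\label{eq:vanish}
HFL^-(L,s)=0\quad\text{if } s_1-s_2>\gamma\text{ and }s_1+\tfrac w2>\gamma.
\end{equation}

By \cite[Theorem 1.1]{OSnorm}, every $\phi\in H^1(X;\Z)$ satisfies
\[
\|\phi\|+|\phi(\mu_P)|+|\phi(\mu_J)|=2\max\bigl\{|\phi(\mu_P)s_1+\phi(\mu_J)s_2| : \widehat{HFL}(L,s)\neq0\bigr\}.
\]
Applying this to the $w$-punctured disk bounded by $J$ shows that $\widehat{HFL}(L)$ is supported in $|s_2|\leq w/2$. There is a spectral sequence to $\widehat{HFL}(L,s)$ from the four groups $HFL^-(L,s+\epsilon)$ with $\epsilon\in\{0,1\}^2$. If $s_2\geq-w/2$ and $s_1-s_2>\gamma+1$, then all four vanish by \eqref{eq:vanish}. Using the symmetry $s\mapsto-s$, we conclude that $\widehat{HFL}(L)$ is supported in $|s_1-s_2|\leq\gamma+1$. Thus $\|h\|+2\leq2\gamma+2$.
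\end{proof}

The next lemma adapts the braid foliation method of Bennequin and Birman--Menasco \cite{Bennequin,BF} to a surface with boundary on both components of $L$. See \cite{IK} for related criteria for strong quasipositivity.

\begin{lemma}\label{lem:foliation}
The braid $\beta$ is conjugate to $\delta^{\pm1}$ times a word of length at most $\|h\|$ in the letters $a_{ij}^{\pm1}$.
\end{lemma}

\begin{proof}
Choose a norm-minimizing oriented surface $F$ dual to $h$, whose boundary on each torus consists of coherently oriented essential curves. Since $h$ is primitive on each torus, $\d F$ consists of two curves, of slopes $\lambda_P+w\mu_P$ and $\lambda_J+w\mu_J$. Neither is null-homologous in $X$, so they lie on the same component of $F$. Closed components are null-homologous in $(X,\d X)$, and we discard them. Then $F$ is connected and $-\chi(F)=\|h\|$.

The braid structure fibers $X$ over $S^1$, with pages that are disks with $w$ holes. Isotope $F$ so that $\d F$ is transverse to the pages and the projection $F\to S^1$ is Morse, with interior critical points on distinct pages. In each page, $\d F$ meets each inner boundary circle once and the outer circle $w$ times. The inner points all have one sign, and the outer points have the other. A regular page therefore meets $F$ in $w$ arcs, each running from the outer boundary to a hole, together with some circles. The complement of the arcs is a disk, so each circle bounds a disk disjoint from the arcs.

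The critical points are extrema and saddles. Since $F$ is oriented, each saddle does one of the following:
\begin{enumerate}
\item[(i)] joins two distinct arcs;
\item[(ii)] merges a circle into an arc, or splits one off;
\item[(iii)] merges two circles, or splits a circle in two.
\end{enumerate}
Form a graph whose edges are the maximal annuli of regular level circles. The extrema and the saddles of type (ii) are its univalent vertices, and the saddles of type (iii) are its trivalent vertices. Consider a component of the graph, with $m$ extrema, $p$ saddles of type (ii), and $q$ saddles of type (iii). Connectedness gives $m+p\leq q+2$. Also $p\geq1$, since $F$ has no closed component. Hence $m\leq p+q$. As $\chi(F)$ is the number of extrema minus the number of saddles, there are at most $-\chi(F)=\|h\|$ saddles of type (i).

Now collapse the holes to punctures, and follow the arcs once around $S^1$, labelling them by their outer endpoints. On each regular page, the labelled arcs determine up to isotopy an identification with the standard punctured disk with its $w$ radial arcs. Only saddles of type (i) change the isotopy class of the arc system. Such a saddle performs surgery along a path in the complementary disk, which joins either the left sides or the right sides of two arcs, say the $i$th and the $j$th. These data determine the path up to isotopy. The surgered system is the image of the old one under the half twist $a_{ij}^{\pm1}$ along the chord between the two punctures.

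Finally, $\d F$ has slope $\lambda_J+w\mu_J$ on $\d N(J)$, so in one circuit the outer endpoints rotate by $1/w$ of a full turn. This contributes a factor $\delta^{\pm1}$. The monodromy $\beta$ is the product of this factor and the half twists from the saddles of type (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sqp}]
By Lemma \ref{lem:reduce}, the pattern $P_{1-2g}$ is admissible, so the three lemmas apply to it. It is the closure of a braid $\delta^{\pm1}\beta'$ with exponent sum $(w-1)+2\gamma$, where $\beta'$ is a word of length at most $2\gamma$ in the letters $a_{ij}^{\pm1}$. The exponent of $\delta$ must then be $+1$, and every letter of $\beta'$ must be positive. Adding $2g-1$ full twists gives the result.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
Let $\ell$ be the number of bands in $\beta'$. The genus formula for strongly quasipositive braids \cite{Bennequin} gives $2g(P(U))=(2g-1)w(w-1)+\ell$. The knots $K$, $P(U)$ and $P(K)$ are fibered, and $\Delta_{P(K)}(x)=\Delta_K(x^w)\Delta_{P(U)}(x)$. Comparing degrees,
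\[
2g(P(K))=(2g-1)w^2+w+\ell.
\]
This proves the inequality and identifies the case of equality. It also bounds $g$, $w$ and $\ell$ in terms of $g(P(K))$, which leaves finitely many patterns.
\end{proof}

\section{Further Remarks}\label{sec:fr}

The companion of a satellite L-space knot is an L-space knot of smaller genus. By Corollary \ref{cor:finite} and induction, there are finitely many L-space knots of each genus if and only if there are finitely many hyperbolic ones. See \cite{HW} for this finiteness problem.

Our results also give a complete list of patterns when $w=3$. The two families below are known to produce L-space knots \cite{Hedden,SZ}, and the point is that there are no others. Compare the classification of L-space knots of braid index three in \cite{LV}.

\begin{proposition}
Let $w=3$. Then $P(K)$ is an L-space knot if and only if $K$ is an L-space knot and $P$ is the closure of either
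\begin{enumerate}
\item $\delta^q$, where $3\nmid q$ and $q>3(2g-1)$, or
\item $\sigma_1\sigma_2^{-1}\delta^{3k}$, where $k\geq2g$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:reduce}, it suffices to show that the admissible patterns are the closures of $\delta^q$ with $q\geq1$ and $3\nmid q$, and of $\sigma_1\sigma_2^{-1}\delta^{3k}$ with $k\geq1$. The former are admissible by \cite{Hedden}. The closures of $\sigma_1\sigma_2^{-1}$ and $\sigma_1\sigma_2^{-1}\delta^{-3}$ in $S^3$ are $U$ and $T_{2,-5}$, so the latter are admissible by Lemma \ref{lem:twist}.

Now let the closure of $\beta$ be admissible, and use the notation of Lemma \ref{lem:newton} and its proof. We have $\Delta_L=1+f(x)y+x^ey^2$, where $f=-\operatorname{tr}\rho_\beta$. Since the pattern is sorted, $c_i\in\{1,2\}$ for $0\leq i<e$, and $f=\sum_{0<i<e}(c_i-c_{i-1})x^i$.

Let $i$ run through one residue class modulo $3$, with $0<i<e$. Both $c_i$ and $c_{i-1}$ are nondecreasing with values in $\{1,2\}$, so their difference cannot take both signs. On the other hand, $c_i-c_{i-1}=u_i-u_{i-3}$, whose nonzero values alternate in sign. So each residue class contributes at most one term to $f$. Since $f(1)=1$, it follows that $|f(-1)|\in\{1,3\}$.

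At $x=-1$, the Burau representation induces an isomorphism $B_3/\langle\delta^3\rangle\cong PSL_2(\Z)$. The elements with trace $\pm1$ are conjugate to $\delta^{\pm1}$, and those with trace $\pm3$ are conjugate to $\sigma_1\sigma_2^{-1}$. So $\beta$ is conjugate to $\delta^q$ with $3\nmid q$, or to $\sigma_1\sigma_2^{-1}\delta^{3k}$. Its exponent sum is $e\geq2$, which forces $q\geq1$ or $k\geq1$ respectively.
\end{proof}

Since $\sigma_1\sigma_2^{-1}\delta^3$ is conjugate to $\sigma_1^5\sigma_2$, every admissible pattern with $w\leq3$ is a positive braid. This suggests a sharper form of the part of \cite[Question 1.8]{Hom16} that remains open.

\begin{question}
If $P(K)$ is an L-space knot, must $P_{1-2g}$ be the closure of a positive braid in $D^2\times S^1$?
\end{question}

\end{document}
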